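\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SAT}{\operatorname{SAT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Value distribution of differential polynomials in complex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
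\subjclass[2020]{Primary 37F10; Secondary 30D35, 34M15}
\keywords{value distribution, differential polynomial, jets of iterates, speed of equidistribution, complex dynamics}

\begin{abstract}
Okuyama and Vigny proved that, for a polynomial $f$ of degree $d>1$ and $a\neq0$, the solutions of $(f^n)^{(m)}=a$ equidistribute towards the harmonic measure of the filled-in Julia set. We prove the same for the solutions of an arbitrary algebraic equation $P(z,f^n,(f^n)',\dots,(f^n)^{(m)})=0$ that involves $f^n$, unless $f$ is conjugate to a power map or, up to sign, to a Chebyshev polynomial. For those maps we determine exactly which $P$ fail. We also obtain the corresponding classification for all rational functions.

Apart from an explicit and unavoidable contribution of superattracting cycles, the error against $C^2$ test functions is at most $d^{-n}\exp(O(\sqrt n\log n))$, and it is $O(nd^{-n})$ when $f$ is subhyperbolic.
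\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\bC(z)$ be a rational function of degree $d>1$ on $\bP^1=\bC\cup\{\infty\}$. We write $[z,w]$ for the chordal metric of diameter $1$ and $\omega$ for the Fubini--Study probability measure, and we normalize the Laplacian by $\Delta\log[\cdot,a]=\delta_a-\omega$. The \emph{equilibrium measure} $\mu_f$ has no atoms and its support is the Julia set $J(f)$. For a polynomial, it is the harmonic measure of the filled-in Julia set. There is a continuous function $\gamma_f$ on $\bP^1$ such that
\begin{equation}\label{eq:mu}
(f^n)^*\omega-d^n\mu_f=\Delta(\gamma_f\circ f^n)\quad\text{for every }n.
\end{equation}
Let $\SAT(f)$ be the finite set of superattracting periodic points. For $a\in\SAT(f)$ of period $p$, put $\kappa_a:=(\deg_af^p)^{1/p}\in(1,d]$. The points with $\kappa_a=d$ form the \emph{exceptional set} $E(f)$.

By Brolin \cite{Brolin}, Lyubich \cite{Lyubich} and Freire--Lopes--Ma\~n\'e \cite{FLM}, the measures $d^{-n}(f^n)^*\delta_a$ tend to $\mu_f$ whenever $a\notin E(f)$. For polynomials, Gauthier--Vigny \cite{GV} and Okuyama \cite{Oku17} proved a similar statement for $(f^n)'$. Okuyama and Vigny \cite[Theorem 1]{OV} then showed that \emph{for every polynomial $f$, every $m\in\bN$ and every $a\in\bC\setminus\{0\}$,}
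\begin{equation}\label{eq:OV}
\lim_{n\to\infty}\frac{((f^n)^{(m)})^*\delta_a}{d^n-m}=\mu_f\quad\text{weakly on }\bP^1.
\end{equation}
The value $a=0$ was settled by Okuyama \cite{Oku23}, and Henriksen--Petersen--Uhre \cite{HPU} treated other sequences of polynomials. For $m=1$ and $a$ outside a polar set, the speed $O(n^2d^{-n})$ is proved in \cite[Theorem 4.1]{Oku26}, where a version for $m>1$ is announced.

These results concern the single equation $y^{(m)}=a$. Here we treat all algebraic differential equations. A \emph{differential polynomial} is a polynomial $P\in\bC[z,y_0,\dots,y_m]$ whose total degree $D$ in $y_0,\dots,y_m$ is at least $1$. We put
\[
P[h](z):=P\bigl(z,h(z),h'(z),\dots,h^{(m)}(z)\bigr),
\]
and call $a\in\bC$ a \emph{constant solution} if $P[a]\equiv0$.

We say that $f$ is \emph{integrable} if it is M\"obius conjugate to $z^{\pm d}$, to $\pm T_d$ with $T_d$ the Chebyshev polynomial, or to a Latt\`es map. Such maps must play a special role (cf.\ Ritt \cite{Ritt26} and Casale \cite{Casale}). For example, $zy_0y_2-zy_1^2+y_0y_1$ annihilates every iterate of $z^d$.

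\subsection{Polynomials}
For polynomials, integrability turns out to be the only obstruction.

\begin{mainth}\label{th:poly}
Let $f\in\bC[z]$ have degree $d>1$, let $P$ be a differential polynomial, and put $D_n:=\deg P[f^n]$.

\textup{(i)} If $f$ is not integrable, then $D_n/d^n\to D$ and
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{(P[f^n])^*\delta_0}{D_n}=\mu_f\quad\text{weakly on }\bP^1.
\end{equation}
More precisely, let $\kappa<d$ be the largest of $1$ and the $\kappa_a$, where $a\in\SAT(f)\cap\bC$ is a constant solution. There is $C>0$ such that for all large $n$ and all $\phi\in C^2(\bP^1)$,
\begin{equation}\label{eq:speed}
\Bigl|\int_{\bP^1}\phi\,\Bigl(\frac{(P[f^n])^*\delta_0}{D_n}-\mu_f\Bigr)\Bigr|
\le C\|\phi\|_{C^2}\,\frac{\kappa^n+e^{C\sqrt n\log n}}{d^n}.
\end{equation}

\textup{(ii)} If $f$ is integrable, then \eqref{eq:main} holds if and only if $(D_n)$ is unbounded above and no point of $E(f)\cap\bC$ is a constant solution. The error is then $O(\|\phi\|_{C^2}\,nd^{-n})$.
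\end{mainth}

For $P=y_m-a$ with $a\neq0$, this is \eqref{eq:OV}, with $\kappa=1$ and no exceptional values of $a$. For $P=y_m$ it gives \cite[Theorem 1]{Oku23}. When $\kappa=\kappa_a>1$, the estimate \eqref{eq:speed} is of the exact order. Indeed, if $f^n(a)=a$, then $P[f^n]$ vanishes to order at least $\kappa^n-m$ at $a\notin J(f)$.

\subsection{Rational functions}
For a rational function, the equation must also be read at the poles of $f^n$. Let $W$ be the least integer for which $\check P[Y]:=Y^WP[1/Y]$ is a polynomial in $z$, $Y$ and the derivatives of $Y$. The homogeneous part of $P$ of degree $k$ yields that of $\check P$ of degree $W-k$. Hence $W\ge D$, and $\check P[0]\equiv0$ exactly when $W>D$. In that case we call $\infty$ a constant solution.

If $P[f^n]\not\equiv0$, the \emph{divisor of solutions} is
\[
\cZ_n:=\operatorname{div}(P[f^n])+W\cdot(f^n)^*\delta_\infty .
\]
On $\bC$, it is the zero divisor of $P[f^n]$ away from the poles of $f^n$, and that of $\check P[1/f^n]$ near them. Its coefficient at $z=\infty$ is bounded below, and its degree is $Wd^n$.

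\begin{mainth}\label{th:rat}
Let $f\in\bC(z)$ have degree $d>1$, and let $P$ be a differential polynomial. Either $f$ is integrable and $P[f^n]\equiv0$ for all $n$, or $P[f^n]\not\equiv0$ for all large $n$. In the latter case,
\[
\lim_{n\to\infty}\frac{\cZ_n}{Wd^n}=\mu_f\quad\text{weakly on }\bP^1
\]
if and only if no point of $E(f)$ is a constant solution. The error is then bounded as in \eqref{eq:speed}, with $\kappa$ defined by all the constant solutions in $\SAT(f)$.
\end{mainth}

The equations $y_0=a$ and $y_0=z$ have a quantitative literature of their own (see e.g.\ \cite{DO,GV25,HJ,Oku26}), which we do not claim to improve.

\subsection{An estimate of the potentials}
Both theorems come from one estimate. For $a\in\bC$, let $\nu_a\ge0$ be the order at $t=0$ of $P(z,a+ty_0,ty_1,\dots,ty_m)$. Thus $\nu_a>0$ exactly when $a$ is a constant solution. Put $\nu_\infty:=-D$, $\Sigma:=\SAT(f)\cup\{\infty\}$, and
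\[
u_n:=\log|P[f^n]|-\sum_{a\in\Sigma}\nu_a\log[f^n,a].
\]
Recall that $f$ is \emph{subhyperbolic} if each critical orbit is finite or converges to an attracting cycle.

\begin{mainth}\label{th:pot}
Let $f\in\bC(z)$ be non-integrable and of degree $d>1$, and let $P$ be a differential polynomial. There is $C>0$ such that, for all large $n$, we have $P[f^n]\not\equiv0$ and
\[
\int_{\bP^1}|u_n|\,\omega\le e^{C\sqrt n\log n}.
\]
If $f$ is subhyperbolic, then $e^{C\sqrt n\log n}$ can be replaced by $Cn$, here and in Theorems \ref{th:poly} and \ref{th:rat}.
\end{mainth}

The order $n$ cannot be lowered: for a polynomial $f$ and $P=y_1$, we have $u_n=n\log d+O(1)$ locally uniformly on a punctured neighborhood of $\infty$. We expect the bound $O(n)$ for every $f$, but we do not prove this.

The proof has two parts. First, we show that the jets of the branches of a horseshoe are Zariski dense, which gives many points where $u_n\ge-Cn$. Second, we join almost every point to one of these by a short path in the hyperbolic metric, and apply the two-constants theorem. Short paths exist because $f^n$ has only $O(n)$ critical values. Parabolic basins and rotation domains need no separate treatment.

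\subsection*{Organization of the article}
Section \ref{sec:pot} proves Theorem \ref{th:pot}. After the background in Subsection \ref{sec:back}, the first part of the argument occupies Subsections \ref{sec:horse} and \ref{sec:jets}, and the second occupies Subsections \ref{sec:crit} and \ref{sec:proof}. Subsection \ref{sec:subhyp} deals with subhyperbolic maps. In Section \ref{sec:deduce} we study integrable maps and deduce Theorems \ref{th:poly} and \ref{th:rat}.

\section{Proof of Theorem \ref{th:pot}}\label{sec:pot}
In this section $f$ is not integrable, $n$ is large, and we may assume $m\ge1$. The letters $C,c$ denote positive constants that depend only on $f$, $P$ and objects fixed independently of $n$.

\subsection{Background from complex dynamics}\label{sec:back}
We refer to \cite{Milnor} for standard facts. Let $B(z,r)$ be the open chordal disk, so that $\omega(B(z,r))=r^2$. Let $h^\#$ be the chordal derivative of $h$, and let $\Lambda\ge2$ be a Lipschitz constant of $f$.

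A \emph{branch} of $f^{-i}$ on a domain $V$ is a holomorphic map $\chi:V\to\bP^1$ with $f^i\circ\chi=\mathrm{id}$. Distinct branches have disjoint images. For a compact set $\cK\subset V$ we have, uniformly in $i$ and $\chi$,
\begin{equation}\label{eq:branch}
(\diam\chi(\cK))^2\le C\,\omega(\chi(V))
\quad\text{and}\quad
B(\chi(y),c\Lambda^{-i})\subset\chi(V)\ \text{ for }y\in\cK .
\end{equation}
The first statement is the usual area--diameter inequality. The second holds because $f^i$ maps that disk into $V$.

The word attracting includes superattracting. Let $O$ be the finite, possibly empty, set of attracting periodic points, and let $A_a$ be the Fatou component containing $a\in O$. Fix an open set $\cN\supset O$ with
\[
f(\cN)\subset\cN,\qquad \overline{\cN}\subset\bigcup_{a\in O}A_a,\qquad \overline{\cN}\cap f^{-1}(O)=O.
\]
We use three facts.
\begin{enumerate}
\item[(F1)] If $f^l(z)\notin\SAT(f)$, then $\deg_zf^l\le d^{2d-2}$, since no critical point is visited twice.
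\item[(F2)] If $\Omega\Subset A_a$ and $F$ is finite, then $\Omega\cap\bigcup_{l\ge0}f^{-l}(F)$ is finite. Indeed, $f^l(\Omega)$ eventually lies in a forward invariant neighborhood of $O$ that meets $F\cup f^{-1}(O)$ only in $O$.
\item[(F3)] (Ritt \cite{Ritt22}; see also \cite[\S2]{BGHR}.) Let $\Phi$ be a non-constant periodic meromorphic function on $\bC$ with $f^p(\Phi(\lambda\zeta))=\Phi(\zeta)$ for some $\lambda\neq0$. Then $f^p$, and hence $f$, is integrable.
\end{enumerate}

Put $\Sigma':=\Sigma\cup\{0\}$ and $Z_n:=f^{-n}(\Sigma')\cup\{\infty\}$.

\begin{lemma}\label{lem:upper}
We have $u_n\le Cn+C\log(1/[\cdot,Z_n])$. In particular, $\int u_n^+\omega\le Cn$.
\end{lemma}

\begin{proof}
Let $h\not\equiv0$ be rational of degree at most $N$, and let $\delta$ be the Euclidean distance from $z$ to its zeros and poles. Since $h^{(i)}/h$ is a universal polynomial in $h'/h=\sum\pm1/(z-z_r)$ and its derivatives,
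\begin{equation}\label{eq:LD}
|h^{(i)}(z)/h(z)|\le C(N/\delta)^i\quad\text{for }i\le m.
\end{equation}
Apply this to $h=f^n-a$ for $a\in\Sigma'\cap\bC$, and note that $|z|\le1/[z,Z_n]$. Put $R:=C(d^n/[z,Z_n])^C$. If $f^n(z)$ is close to some $a\in\Sigma\cap\bC$, expanding $P$ in $y_0-a,y_1,\dots,y_m$ gives $|P[f^n](z)|\le R\,|f^n(z)-a|^{\nu_a}$. Elsewhere we use $a=0$, which gives $|P[f^n](z)|\le R(1+|f^n(z)|)^D$. This proves the first assertion. The second follows from $\#Z_n\le Cd^n$.
\end{proof}

\subsection{Horseshoes attached to a basin}\label{sec:horse}
Let $A$ be either $\bP^1$ or one of the $A_a$. A \emph{horseshoe for $A$} consists of
\begin{itemize}
\item a round disk $V\Subset\bC$;
\item two branches $\alpha_0,\alpha_1:V\to V$ of some $f^{-p}$, with disjoint and relatively compact images;
\item a domain $G\subset A\cap V$ with $\alpha_0(G)\cup\alpha_1(G)\subset G$.
\end{itemize}
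For a word $\sigma=\sigma_1\cdots\sigma_k$ in $\{0,1\}$, we write $|\sigma|:=k$ and $\alpha_\sigma:=\alpha_{\sigma_1}\circ\dots\circ\alpha_{\sigma_k}$. The next proof uses the coding trees of Przytycki--Zdunik \cite{PZ} and Lyubich's count of inverse branches \cite{Lyubich}.

\begin{lemma}\label{lem:horse}
Each $A$ has a horseshoe.
\end{lemma}

\begin{proof}
First let $A=\bP^1$. Take a repelling periodic point $q\in\bC$ that lies on no critical orbit, and an iterate $g$ of $f$ fixing it. Let $V$ be a small disk about $q$, and let $\alpha$ be the branch of $g^{-1}$ on $V$ fixing $q$. There are $q'\in V\setminus\{q\}$ and $i$ with $g^i(q')=q$. Let $\beta$ be the local inverse of $g^i$ sending $q$ to $q'$. For large $k$, we can take $\alpha_0=\alpha^{k+i}$, $\alpha_1=\beta\circ\alpha^k$ and $G=V$.

Now let $A=A_a$, and let $g$ be an iterate of $f$ fixing $a$. The proper map $g:A\to A$ has degree at least $2$. Deleting $a$ and the postcritical set from $A$ leaves a domain. In it, choose a point $o$, two distinct $g$-preimages $o_0,o_1$ of $o$, and simple arcs $e_i$ from $o$ to $o_i$. Inductively, let $e_{\sigma i}$ be the lift of $e_i$ by $g^{|\sigma|}$ that starts at $o_\sigma$, and let $o_{\sigma i}$ be its endpoint. These arcs lie in $A$. By uniqueness of lifts, $g(o_{i\sigma})=o_\sigma$, and the $2^k$ vertices $o_\sigma$ of level $|\sigma|=k$ are distinct. By \eqref{eq:branch},
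\begin{equation}\label{eq:edges}
\sum_{|\sigma|=k}(\diam e_\sigma)^2\le C\quad\text{for every }k.
\end{equation}
Let $\ell(\tau)$ be the expected sum of the diameters of the arcs beyond $o_\tau$, along a uniformly random infinite continuation of $\tau$. By \eqref{eq:edges} and the Cauchy--Schwarz inequality, the mean of $\ell(\tau)$ over $|\tau|=k$ is $O(2^{-k/2})$.

Choose $k'$ with $2\deg g\cdot\sum_{k\ge k'}2^{-k}<1/4$. Let $F$ consist of $\infty$ and the critical values of $g^{k'}$. A point of $F\setminus J(f)$ has a neighborhood containing no vertex of high level, because $o\ne a$. Given $l$, a point of $F\cap J(f)$ has, by (F1), a neighborhood on which $g^l$ is at most $d^{2d-2}$-to-one. This neighborhood contains at most $d^{2d-2}2^{k-l}$ vertices of level $k\ge l$. So there is $r>0$ such that at least half of the vertices of each high level are at distance more than $3r$ from $F$. Fix such a vertex $o_\tau$ with $\ell(\tau)<r/10$. Put $V:=B(o_\tau,r)$ and $V':=B(o_\tau,2r)$, and let $G$ be the component of $A\cap V$ containing $o_\tau$.

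Let $\varphi_\sigma$ be the germ of $g^{-|\sigma|}$ sending $o_\tau$ to $o_{\sigma\tau}$. If $\varphi_\sigma$ extends to $V'$ and its image contains no critical value of $g$, then $\varphi_{0\sigma}$ and $\varphi_{1\sigma}$ extend as well. At each level, at most $2\deg g$ images contain such a value, and none does below level $k'$. So at least $3/4$ of the $\varphi_\sigma$ with $|\sigma|=k$ extend to $V'$.

Now discard a number of these words that is bounded independently of $k$. By disjointness, \eqref{eq:branch} and \eqref{eq:edges}, we can arrange that $\varphi_{\tau\sigma}$ extends to $V'$, that $\diam\varphi_{\tau\sigma}(V)<r/4$, and that the path in the tree from $o_{\tau\sigma}$ to $o_{\tau\sigma\tau}$ has diameter less than $r/10$. By Markov's inequality, the path from $o_\tau$ to $o_{\tau\sigma}$ has diameter less than $2r/5$ for at least $3/4$ of all $\sigma$.

For large $k$, two words $\sigma$ satisfy all these conditions. For each of them, $\varphi_{\tau\sigma}(V)\Subset V$ and $\varphi_{\tau\sigma}(o_\tau)=o_{\tau\sigma\tau}\in G$. As $\varphi_{\tau\sigma}(G)$ is a connected subset of $V\setminus J(f)$, it lies in $G$.
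\end{proof}

Fix one horseshoe for each $A$. After replacing the $\alpha_i$ by iterates, all of them have the same $p$.

\subsection{Jets of the branches of a horseshoe}\label{sec:jets}
Write $j_x\psi:=(\psi(x),\psi'(x),\dots,\psi^{(m)}(x))$. For a monomial $X^I=X_0^{i_0}\cdots X_m^{i_m}$, put $|I|:=\sum i_r$ and $\|I\|:=\sum ri_r$. Given $E\in\bN$, let $\cV$ be the span of the $X^I$ with $i_0\le E$ and $\|I\|\le E$. As a space of functions of $j_x\psi$, it is preserved by holomorphic changes of the source coordinate and by affine changes of the target coordinate.

Let $\zeta:V\to\bC$ be a Koenigs coordinate of $\alpha_0$. It is injective, and $\zeta\circ\alpha_0=\lambda\zeta$ with $0<|\lambda|<1$. The following lemma is a relative of the theorems in \cite{Ritt26,Casale}. Its last step, which produces a period of a Poincar\'e function, follows an idea used in \cite{EvS,JX}.

\begin{lemma}\label{lem:dense}
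There is $k_0$ such that, for every $x$ outside a discrete subset of $V$, no non-zero element of $\cV$ vanishes at all the jets $j_x(\zeta\circ\alpha_\sigma)$ with $|\sigma|=k_0$.
\end{lemma}

\begin{proof}
We work in the coordinate $\zeta$, so that $\alpha_0(\zeta)=\lambda\zeta$. Let $\cM$ be the field of meromorphic functions on $V$. For $Q\in\cM\otimes\cV$, put $Q[\psi](\zeta):=Q(\zeta,j_\zeta\psi)$. Let
\[
\mathcal I_k:=\{Q\in\cM\otimes\cV:\ Q[\alpha_\sigma]=0\text{ whenever }|\sigma|=k\}.
\]
It suffices to show that some $\mathcal I_k$ is zero, since a maximal minor of the evaluation matrix is then a non-zero holomorphic function. Suppose that none is.

Define $\alpha_i^*Q$ by $(\alpha_i^*Q)[\psi\circ\alpha_i]=Q[\psi]\circ\alpha_i$. Let $\alpha_i^*\mathcal I_k$ be the $\cM$-span of the image of $\mathcal I_k$. Composition with $\alpha_i$ preserves the rank of a matrix over $\cM$. Hence $\dim\alpha_i^*\mathcal I_k=\dim\mathcal I_k$ and $\mathcal I_{k+1}=\alpha_0^*\mathcal I_k\cap\alpha_1^*\mathcal I_k$. Fix $k$ with $\dim\mathcal I_{k+1}=\dim\mathcal I_k$, and put $\mathcal I:=\mathcal I_k$. Then $\alpha_i^*\mathcal I=\mathcal I_{k+1}$ for both $i$. Moreover, $Q\in\mathcal I_{k+1}$ implies $Q(\zeta,\lambda X)\in\mathcal I$, because $\lambda\alpha_\sigma=\alpha_{0\sigma}$. So $\mathcal I$ is stable under the two operators
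\[
L_iQ:=(\alpha_i^*Q)(\zeta,\lambda X).
\]

\subsubsection*{(I) Passing to vector fields}
A holomorphic vector field $v=g\,\partial_\zeta$ has the prolongation
\[
\hat v=g\,\partial_\zeta-\sum_{1\le r\le s\le m}\binom sr g^{(r)}X_{s+1-r}\,\partial_{X_s}
\]
to $V\times\bC^{m+1}$. Prolongation does not depend on the source coordinate and preserves brackets. Each $\hat v$ commutes with $\sE:=\sum X_s\partial_{X_s}$.

Let $\xi$ be a Koenigs coordinate of $\alpha_i$, with multiplier $\mu$, and put $v_i:=\xi\partial_\xi$. With $\xi$ as source coordinate,
\[
L_i\bigl(q(\xi)X^I\bigr)=\lambda^{|I|}\mu^{-\|I\|}q(\mu\xi)X^I .
\]
Let $Q=X^{I_0}+\sum q_IX^I$ belong to the reduced echelon basis of $\mathcal I$. Then $L_iQ\in\mathcal I$ involves the same monomials as $Q$, so it is a constant multiple of $Q$. Comparing Laurent series, each non-zero $q_I$ is a multiple of some $\xi^{n_I}$, and
\[
\lambda^{|I|}\mu^{n_I-\|I\|}=\lambda^{|I_0|}\mu^{-\|I_0\|}.
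\]
Taking absolute values, we see that $Q$ is an eigenvector of $\hat v_i+c_i\sE$, where $c_i:=\log|\lambda|/\log|\mu|$. This derivation therefore preserves $\mathcal I$. Let $\mathfrak g$ be the Lie algebra generated by $v_0$ and $v_1$. It follows that $\hat v\mathcal I\subset\mathcal I$ for all $v\in[\mathfrak g,\mathfrak g]$.

\subsubsection*{(II) The map $\alpha_1$ is M\"obius}
We have $v_0=\zeta\partial_\zeta$ and $v_1=\sum b_r\zeta^r\partial_\zeta$ near $0$. Here $b_0\neq0$, since the fixed points of $\alpha_0$ and $\alpha_1$ differ. Suppose that $b_r\neq0$ for some $r\ge3$. The $\zeta$-adic closure of $\mathfrak g$ is stable under $\operatorname{ad}v_0$, so it contains $\partial_\zeta$ and $\zeta^r\partial_\zeta$. These generate all polynomial vector fields. Hence $[\mathfrak g,\mathfrak g]$ realizes every $m$-jet at $0$.

Consequently, at any point with $\zeta$ small and $X_1\neq0$, the prolongations of $[\mathfrak g,\mathfrak g]$ span $\partial_\zeta,\partial_{X_1},\dots,\partial_{X_m}$. Let $Q\in\mathcal I$ be holomorphic near a small $\zeta_0$. Then $Q$ and all its iterated derivatives along these fields lie in $\mathcal I$, so they vanish at $(\zeta_0,j_{\zeta_0}\alpha_0^k)$. Thus $Q$ vanishes on the hyperplane $X_0=\lambda^k\zeta_0$. Varying $\zeta_0$ gives $Q=0$, which contradicts $\mathcal I\ne0$. So $v_1$ is a polynomial field of degree at most $2$. As $\alpha_1$ belongs to its flow, it is a M\"obius map of $\zeta$.

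\subsubsection*{(III) A period}
The inverse of the coordinate $\zeta$ extends to a meromorphic function $\Phi$ on $\bC$ with $f^p(\Phi(\lambda\zeta))=\Phi(\zeta)$. It is transcendental because $d>1$. The M\"obius map $M:=\lambda^{-1}\alpha_1$ satisfies $\Phi\circ M=f^p\circ\Phi\circ\alpha_1=\Phi$. So $M$ fixes the essential singularity $\infty$, that is, $M(\zeta)=a\zeta+b$. We have $b\neq0$ since $\alpha_1(0)\neq0$. Finally,
\[
\Phi(a\zeta+b/\lambda)=f^p(\Phi(M(\lambda\zeta)))=\Phi(\zeta)=\Phi(a\zeta+b).
\]
Thus $\Phi$ is periodic, and $f$ is integrable by (F3). This is a contradiction.
\end{proof}

Put $\cL_A:=\{0\}$ if $A=\bP^1$, and $\cL_A:=\bN\cup\{0\}$ otherwise.

\begin{lemma}\label{lem:good}
There is $x\in G$, with forward orbit disjoint from $\Sigma'$, such that the following holds for each sufficiently large fixed $k_1$. If $\chi:V\to\bC$ is a branch of $f^{-i}$, $l\in\cL_A$, and $n=i+pk_1+l$, then
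\[
u_n\bigl(\chi(\alpha_\sigma(x))\bigr)\ge-Cn\quad\text{for some word $\sigma$ of length }k_1.
\]
\end{lemma}

\begin{proof}
Inversion of jets is a birational involution whose denominators are powers of $X_1$. So, for suitable $E$ and $E'$, there is an injective linear map $R\mapsto\tilde R\in\cV$ on the polynomials $R(z,y_1,\dots,y_m)$ of degree at most $\deg P$, such that
\[
\tilde R(j_0\varphi)=\varphi'(0)^{E'}R[\varphi^{-1}](\varphi(0))
\]
for every invertible germ $\varphi$ at $0$. Fix norms on these finite-dimensional spaces.

Write $P=\sum c_{e,I}(y_0)z^ey^I$, where $y^I$ is a monomial in $y_1,\dots,y_m$ and $c_{e,I}\neq0$. Choose $x\in G$ as in Lemma \ref{lem:dense}, with forward orbit avoiding $\Sigma'$, $O$, the critical points, and the zeros of all the $c_{e,I}$. Put $x_l:=f^l(x)$, $t_l:=(f^l)'(x)$, and $P_l:=P(z,x_l,t_ly_1,\dots,t_ly_m)$. We claim that
\begin{equation}\label{eq:Pl}
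\|P_l\|\ge C^{-l-1}\prod_{a\in\Sigma}[x_l,a]^{\nu_a}\quad\text{for }l\in\cL_A.
\end{equation}
This is clear for $l=0$. Let $A=A_{a_0}$, and put $a_l:=f^l(a_0)$ and $\delta_l:=[x_l,a_l]$. The local form of $f$ at $a_l$ gives $f^\#(x_l)\asymp\delta_{l+1}/\delta_l$. So, up to factors $e^{O(l+1)}$, we have $(f^l)^\#(x)=\delta_l$ and
\[
|c_{e,I}(x_l)\,t_l^{|I|}|=
\begin{cases}
\delta_l^{\,\ord_{a_l}c_{e,I}+|I|}&\text{if }a_l\neq\infty,\\
\delta_l^{-\deg c_{e,I}-|I|}&\text{if }a_l=\infty.
\end{cases}
\]
Hence $\|P_l\|=e^{O(l+1)}\delta_l^{\nu_{a_l}}$. This gives \eqref{eq:Pl} if $a_l\in\Sigma$. If $a_l\notin\Sigma$, the cycle is not superattracting, so $\delta_l=e^{O(l+1)}$ and \eqref{eq:Pl} holds again.

The germ $h_l:=(f^l-x_l)/t_l$ satisfies $h_l(x)=0$ and $h_l'(x)=1$. By (F2), the zeros and poles of $(f^l)'$ stay away from $x$. So \eqref{eq:LD} gives $|j_xh_l|\le C^{l+1}$. Define $Q_l\in\cV$ by $Q_l(j_x\psi):=\tilde P_l(j_0(\psi\circ h_l^{-1}))$. Then
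\begin{equation}\label{eq:Ql}
Q_l(j_x\psi)=\psi'(x)^{E'}P[f^l\circ\psi^{-1}](\psi(x))
\quad\text{and}\quad
\|Q_l\|\ge C^{-l-1}\|P_l\|.
\end{equation}

By Koebe's theorem, we can write $\chi\circ\alpha_0^{k_1-k_0}=z_0+\rho\tilde\zeta$, where $\tilde\zeta\to\zeta$ on compact subsets of $V$ as $k_1\to\infty$, uniformly over all injective $\chi:V\to\bC$. So for large $k_1$, Lemma \ref{lem:dense} gives
\[
\max_{|\sigma'|=k_0}|Q(j_x(\tilde\zeta\circ\alpha_{\sigma'}))|\ge c\|Q\|\quad\text{for all }Q\in\cV.
\]
Since $\infty\notin\chi(V)$, \eqref{eq:branch} and Cauchy's estimate bound $|\chi|$ and $|\chi'|$ by $C\Lambda^n$ on compact sets. Also $|\chi'|\ge c\Lambda^{-n}$. Hence the substitution $\psi\mapsto z_0+\rho\psi$ changes norms on $\cV$ by factors $e^{O(n)}$.

It follows that $|Q_l(j_x\psi)|\ge C^{-n}\|Q_l\|$ for some $\psi=\chi\circ\alpha_0^{k_1-k_0}\circ\alpha_{\sigma'}$. For this $\psi$, we have $f^l\circ\psi^{-1}=f^n$ and $|\psi'(x)|\le C\Lambda^n$. Now \eqref{eq:Pl} and \eqref{eq:Ql} complete the proof.
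\end{proof}

We fix one $k_1$ that works for all $A$.

\subsection{Critical values, areas and hyperbolic lengths}\label{sec:crit}
Put
\[
H_j:=\{z\in\bP^1: f^t(z)\notin\cN\text{ for }0\le t<j\}.
\]
The next two lemmas use the principle that a quick and contracting return creates an attracting cycle, as in Przytycki \cite{Prz} and Denker--Przytycki--Urba\'nski \cite{DPU}.

\begin{lemma}\label{lem:sparse}
There is $C_0\ge1$ with the following property. Let $j\le n$, $z\in H_j$ and $s\ge C_0\log n$. Let $U$ be the component of $f^{-j}(B(f^j(z),e^{-s}))$ containing $z$. Then $f^j|U$ has at most $C(1+n/s)$ critical values.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Put $i:=j-1$ and $U_t:=f^t(U)$. Then $U_i\not\subset\cN$ and $\diam U_i\le\delta:=Ce^{-s/d}$. Let $q$ be the largest integer with $\Lambda^q\le\delta^{-1/(20d)}$, so that $q\ge cs$. For large $C_0$ we also have $n\le\delta^{-1/(20d)}$.

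Say that $U_t$ \emph{returns} if $f^e(U_t)\cap U_t\neq\emptyset$ for some $1\le e\le q$. Suppose that $U_{t_0}$ does not return. If a critical point $\mathsf c$ lies in $U_t\cap U_{t'}$ with $t<t'\le t_0$, then $f^{t_0-t}(\mathsf c)$ and $f^{t_0-t'}(\mathsf c)$ both lie in $U_{t_0}$, so $t'-t>q$. It therefore suffices to find $t_0\in[-1,i]$ such that $U_t$ contains no critical point for $t_0<t\le i$, and such that either $t_0=-1$ or $U_{t_0}$ does not return.

If $U_i$ does not return, take $t_0=i$. Otherwise, let $y,f^e(y)\in U_i$ with $1\le e\le q$. Cauchy's estimates on disks of radius $c\Lambda^{-q}$ give
\begin{equation}\label{eq:taylor}
\bigl|[f^r(x),f^r(x')]-(f^r)^\#(x')[x,x']\bigr|\le C\Lambda^{2q}[x,x']^2
\quad\text{for }r\le q\text{ and }x,x'\in\bP^1 .
\end{equation}
If $(f^e)^\#(y)\le1-1/n$, then $f^e$ maps $B(y,\delta^{1/2})$ compactly into itself. This disk then meets $O$, which forces $U_i\subset\cN$. So $(f^e)^\#(y)>1-1/n$. In particular, the chordal derivative along each segment of the orbit $y,\dots,f^e(y)$ is at least $\Lambda^{-q}/2$.

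For $t\le i$, put $y_t:=f^r(y)$, where $0\le r<e$ and $r\equiv t-i\pmod e$. Let $t_0\ge-1$ be minimal such that $r_t:=\sup_{U_t}[\cdot,y_t]\le\delta^{1/2}$ for all $t_0<t\le i$. These $U_t$ contain no critical point, because $f^\#(y_t)\ge\Lambda^{-q}/2$. For $t_0<t<i$ with $t\equiv i\pmod e$, \eqref{eq:taylor} gives $(1-2/n)r_t\le r_{t+e}+\delta$, and hence $r_t\le Cn\delta$. Applying \eqref{eq:taylor} up to the next such time, we get
\[
r_t\le Cn\Lambda^q\delta\le\delta^{3/4}\quad\text{for all }t_0<t\le i.
\]

Suppose that $t_0\ge0$, and put $y':=y_{t_0}$. Then $f(U_{t_0})\subset B(f(y'),3\delta^{3/4})$, so $\diam U_{t_0}\le C\delta^{3/(4d)}$. By \eqref{eq:taylor}, every point of $U_{t_0}\cap B(y',c\Lambda^{-3q})$ lies within $C\Lambda^q\delta^{3/4}<\delta^{1/2}$ of $y'$. Since $U_{t_0}$ is connected and $t_0$ is minimal, this intersection is empty.

Suppose now that $x,f^{e'}(x)\in U_{t_0}$ with $1\le e'\le q$. Write $\approx$ for equality up to a distance $C\Lambda^{2q}\delta^{3/(4d)}$. We have $f^r(x)\approx f^r(y')$ for $1\le r\le2q$, and $[f^e(y'),y']\le\Lambda^q\delta$. Therefore
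\[
x\approx f^{e'}(x)\approx f^{e'}(y')\approx f^{e'+e}(y')\approx f^{e'+e}(x)\approx f^e(x)\approx f^e(y')\approx y'.
\]
This contradicts $[x,y']\ge c\Lambda^{-3q}$, because $\Lambda^{5q}\delta^{3/(4d)}\le\delta^{1/(2d)}$ is small. So $U_{t_0}$ does not return.
\end{proof}

\begin{lemma}\label{lem:area}
There is $\theta>0$ such that $\omega(H_j\cap f^{-j}(Y))\le e^{Cj\log(j+1)}\omega(Y)^\theta$ for every $j\ge0$ and every Borel set $Y$.
\end{lemma}

\begin{proof}
Let $z\in H_j$, let $\mathsf c$ be a non-periodic critical point, and put $k_t:=\log(1/[f^t(z),\mathsf c])$ for $t<j$. For $t<t'$, put $\epsilon:=e^{-\min\{k_t,k_{t'}\}}$. The set $f^{t'-t}(B(\mathsf c,2\epsilon))$ has diameter at most $C\Lambda^{t'-t}\epsilon^2$ and meets $\overline{B(\mathsf c,\epsilon)}$. For small $\epsilon$ it cannot be relatively compact in $B(\mathsf c,2\epsilon)$, since $\mathsf c\notin O$. Hence $\min\{k_t,k_{t'}\}\le C(t'-t)$. So, for $r\ge1$, the $(r+1)$-th largest of the $k_t$ is at most $Cj/r$.

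The periodic critical points lie in $\cN$. Thus, after omitting at most $2d-2$ times $t$, we have $\sum_{t<j}\log^+(1/f^\#(f^t(z)))\le Cj\log(j+1)$. There are at most $(j+1)^{2d}$ choices of omitted times, and we fix one. Then $f^j$ is a composition of at most $2d-2$ copies of $f$ and at most $2d-1$ iterates of degree at most $d^j$, the latter restricted to sets where their chordal derivative is at least $e^{-Cj\log(j+1)}$. For the former we use $\omega(f^{-1}(Y))\le C\omega(Y)^{1/d}$, and for the latter the change of variables formula.
\end{proof}

Let $d_\Omega$ denote the hyperbolic distance, of curvature $-1$, in a domain $\Omega$.

\begin{lemma}\label{lem:length}
Let $\Omega\subset\bP^1$ be a hyperbolic domain and $\cK\subset\Omega$ a compact set. Let $N,L\ge1$, let $S\subset\bP^1$ have at most $N$ points, and let $w,w'\in\cK$ be at distance at least $e^{-L}$ from $S$. Then
\[
d_{\Omega\setminus S}(w,w')\le C_{\Omega,\cK}\sqrt{NL}.
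\]
\end{lemma}

\begin{proof}
Fix a domain $\Omega_0$ with $\cK\subset\Omega_0\Subset\Omega$, and a set $T$ of three points outside $\Omega$. By Montel's theorem, each holomorphic map $\bD\to\bP^1\setminus T$ sending $0$ into $\Omega_0$ sends a fixed disk $c\bD$ into $\Omega$. So, on $\Omega_0$, the hyperbolic metric of $\Omega\setminus S$ is at most $c^{-1}$ times that of $\bP^1\setminus(S\cup T)$. By the Gauss--Bonnet formula, it gives $\Omega_0\setminus S$ area at most $CN$.

The extremal distance in $\Omega_0$ between $B(w,ce^{-L})$ and $B(w',ce^{-L})$ is $O(L)$. By the definition of extremal length, some curve joining these disks has hyperbolic length $O(\sqrt{NL})$. It avoids $S$ because the metric is complete. Finally, both disks have bounded hyperbolic diameter.
\end{proof}

By rescaling, the constant is uniform for $\Omega=B(w,r)$ and $\cK=\overline{B(w,r/2)}$ with $r\le1/2$.

\subsection{Proof of Theorem \ref{th:pot} for general $f$}\label{sec:proof}
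For each $A$, let $x$ be given by Lemma \ref{lem:good}. Fix a closed disk $\Delta_0\subset G$ about $x$. Fix a domain $G_0\Subset G$ containing $\alpha_\sigma(\Delta_0)$ for all $|\sigma|\le k_1$. We also fix sets $\cK\Subset\Omega\subset\Omega'$ as follows.
\begin{itemize}
\item If $A=A_a$, put $\cK:=\overline{\cN}\cap A$. Let $\Omega\Subset\Omega'$ be hyperbolic balls of $A$ about $a$, with $\Omega\supset\cK\cup\overline{G_0}$. Since $f^p(A)=A$, we have $f^p(\Omega)\subset\Omega$.
\item If $A=\bP^1$, put $\Omega':=\bP^1$, and let $\Omega\supset\overline V$ be the complement of a small closed disk. We allow two choices of $(\cK,\Omega)$, such that the two compact sets $\cK$ cover $\bP^1$.
\end{itemize}

Let $k$ be the least integer with $2^k>2dn$, and put $K:=k+k_1=O(\log n)$. For $z\in\bP^1$, put
\[
j=j(z):=\min\bigl(\{t\ge0:f^t(z)\in\cN\}\cup\{n-pK\}\bigr),\qquad
w:=f^j(z),\qquad l:=n-pK-j.
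\]
Thus $z\in H_j$. If $l>0$, take $A=A_a\ni w$ and $\mathcal X:=f^{-pK}(\Omega)$. If $l=0$, take $A=\bP^1$, the choice with $w\in\cK$, and $\mathcal X:=\Omega$. In both cases $l\in\cL_A$ and $w\in\cK$, and $\mathcal X$ contains $\Omega$ and all $\alpha_\sigma(G_0)$ with $|\sigma|\le K$. Moreover, $\mathcal X$ misses some disk $B(b,c\Lambda^{-pK})$; in the first case any $b\in J(f)$ will do. Let $\cU$ be the component of $f^{-j}(\mathcal X)$ containing $z$.

Let $S$ consist of $f^j(\infty)$ and the critical values of $f^j$, so that $\#S\le2dn$. Put $L:=C'n\log n$, and let $\cE_n$ be the set of $z$ for which $[w,S]<e^{-L}$. By Lemma \ref{lem:area}, we can fix $C'$ so that
\begin{equation}\label{eq:exc}
\omega(\cE_n)\le d^{-2n}.
\end{equation}
In steps (I)--(III) we fix $z\notin\cE_n$.

\subsubsection*{(I) A short path to a good point}
We construct a path from $w$ and lift it by $f^j$, starting at $z$. Each piece is lifted through an unbranched covering whose source lies in $\cU$. So the length of the lift in $\cU$ is at most the hyperbolic length of the piece in the base of that covering.

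Put $s_i:=2^iC_0\log n$, and let $i_*=O(\log n)$ be the first index with $s_{i_*}\ge L$. Put $w_{i_*}:=w$. For $i<i_*$, comparing areas gives $w_i\in B(w,e^{-s_i}/2)$ with $[w_i,S]\ge e^{-2s_i}$. For $i=i_*-1,\dots,0$, we join $w_{i+1}$ to $w_i$ in $B(w,e^{-s_i})$. Only the critical values counted in Lemma \ref{lem:sparse} have to be removed from this disk, because the components in that lemma increase as $s$ decreases. By Lemma \ref{lem:length}, this piece can be chosen of length $O(\sqrt{n+s_i})$. The total length so far is $O(\sqrt n\log n)$.

Next choose a word $\tau=\tau_1\cdots\tau_k$, one letter at a time, so that the sets $S_i:=\alpha_{\tau_1\cdots\tau_i}^{-1}(S)\subset V$ satisfy $\#S_i\le2^{-i}\cdot2dn$. This is possible because $\alpha_0(V)\cap\alpha_1(V)=\emptyset$. In particular, $\alpha_\tau(V)\cap S=\emptyset$. For $0\le i\le k$, pick $w_i'\in\Delta_0$ at distance at least $1/n$ from $S_i$. Then $\alpha_{\tau_{i+1}}(w_{i+1}')$ is at distance at least $c/n$ from $S_i$.

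Join $w_0$ to $w_0'$ in $\Omega\setminus S$. Then, for $i=0,\dots,k-1$, join $w_i'$ to $\alpha_{\tau_{i+1}}(w_{i+1}')$ in $G_0\setminus S_i$, and map this piece by $\alpha_{\tau_1\cdots\tau_i}$. By Lemma \ref{lem:length}, these pieces can be chosen of total length $O(\sqrt{n\log n})$.

The lifted path ends at $\chi(w_k')$, where $\chi$ is a branch of $f^{-(j+pk)}$ on $V$ with $f^j\circ\chi=\alpha_\tau$. This branch exists and omits $\infty$ because $\alpha_\tau(V)\cap S=\emptyset$. Also $\chi(G_0)\subset\cU$. Lemma \ref{lem:good} now gives a point $z^*=\chi(\alpha_\sigma(x))$ with
\begin{equation}\label{eq:zstar}
u_n(z^*)\ge-Cn\quad\text{and}\quad d_{\cU}(z,z^*)\le C\sqrt n\log n.
\end{equation}
In particular, $P[f^n]\not\equiv0$.

\subsubsection*{(II) A superharmonic majorant}
The set $Y:=\Omega'\cap\bigcup_{l'\in\cL_A}f^{-l'}(\Sigma')$ is finite by (F2), and $x\notin Y$. On $\cU$, Lipschitz continuity gives
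\[
[\cdot,Z_n]\ge c\Lambda^{-n}\,[f^j,f^j(\infty)]\prod_{y\in Y}[f^{n-l},y].
\]
Define a function on $\cU$ by
\[
v:=-u_n+C_1\Bigl(n+\log\frac1{[f^j,f^j(\infty)]}+\sum_{y\in Y}\log\frac1{[f^{n-l},y]}\Bigr)
+C_2\Lambda^{2pK}\log\frac{[f^j,b]}{c\Lambda^{-pK}} .
\]
For large $C_1$, Lemma \ref{lem:upper} gives $v\ge u_n^-\ge0$.

If $l>0$, then $f^{n-l}(\cU)\subset\Omega$, and $(f^l)^\#\le C$ there by normality. So in both cases
\[
(f^n)^*\omega\le C(f^{n-l})^*\omega\le C\Lambda^{2pK}(f^j)^*\omega\quad\text{on }\cU.
\]
The last term of $v$ has Laplacian $-C_2\Lambda^{2pK}(f^j)^*\omega$. Hence, for large $C_2$, the function $v$ is superharmonic outside a finite set. Being non-negative, it extends superharmonically to $\cU$.

At $z^*$ we have $f^{n-l}(z^*)=x$, and $[f^j(z^*),f^j(\infty)]\ge c\Lambda^{-pk}$ by \eqref{eq:branch}. Therefore
\begin{equation}\label{eq:vstar}
v(z^*)\le Cn+C^K .
\end{equation}

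\subsubsection*{(III) The two-constants theorem}
Let $\pi:\bD\to\cU$ be a universal covering with $\pi(0)=z$. Suppose that $\varrho>0$ and $0<\epsilon<1/e$ satisfy
\begin{equation}\label{eq:radii}
B(z,3\varrho)\subset\cU\quad\text{and}\quad\pi(\epsilon\overline{\bD})\subset B(z,\varrho).
\end{equation}
Put $M:=\inf_{B(z,\varrho)}v$. By the minimum principle, $v(\pi(t))\ge M\min\{1,\log|t|/\log\epsilon\}$ on $\bD$. Some $t\in\pi^{-1}(z^*)$ satisfies $\log(1/|t|)\ge e^{-d_\cU(z,z^*)}$. We also apply the super-mean value inequality on the disks $B(z',2\varrho)$ with $z'\in B(z,\varrho)$. Together these give
\begin{equation}\label{eq:mean}
\frac1{\varrho^2}\int_{B(z,\varrho)}u_n^-\,\omega\le4M\le4\log(1/\epsilon)\,e^{d_\cU(z,z^*)}\,v(z^*).
\end{equation}
The domain $\cU$ omits a disk of radius $c\Lambda^{-n}$ about a point of $f^{-j}(b)$. So, by Schwarz's lemma, \eqref{eq:radii} holds with $\varrho=\Lambda^{-2n}$ and $\epsilon=c\Lambda^{-3n}$. By \eqref{eq:zstar} and \eqref{eq:vstar}, the right-hand side of \eqref{eq:mean} is then at most $e^{C\sqrt n\log n}$.

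\subsubsection*{(IV) Integration}
Cover $\bP^1\setminus\cE_n$ by $O(\varrho^{-2})$ disks $B(z,\varrho)$ with $z\notin\cE_n$. With Lemma \ref{lem:upper}, this gives
\[
\int_{\bP^1\setminus\cE_n}|u_n|\,\omega\le e^{C\sqrt n\log n}.
\]
The measure $\Delta u_n$ has total variation $O(d^n)$, so $u_n-\int u_n\omega$ has norm $O(d^n)$ in $L^2(\omega)$. By \eqref{eq:exc} and the Cauchy--Schwarz inequality,
\[
\int_{\cE_n}|u_n|\,\omega\le C+d^{-2n}\int_{\bP^1}|u_n|\,\omega .
\]
These two estimates prove the general bound in Theorem \ref{th:pot}. \qed

\subsection{Proof of Theorem \ref{th:pot} for subhyperbolic $f$}\label{sec:subhyp}
Now the closure $\cP$ of the postcritical set is finite outside each neighborhood of $O$. The sets $\alpha_\tau(V)$ with $|\tau|=k$ are disjoint, meet $J(f)$, and shrink uniformly as $k\to\infty$. So we can fix $k$, independently of $n$, such that for each horseshoe two of them avoid $\cP$. We use the notation of Subsection \ref{sec:proof} with this $k$. Let $z\in\bP^1$ be arbitrary, and choose $\tau$ such that $\alpha_\tau(V)$ avoids $\cP\cup\{f^j(\infty)\}$.

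Fix a small $r>0$, and let $U\subset\cU$ be the component of $f^{-j}(B(w,r))$ containing $z$. If $j\ge1$, then $f^{j-1}(U)$ is a small topological disk that is not contained in $\cN$. So it misses $O$ and contains at most one point of $\cP$. Hence $U$ is a topological disk, and $f^j:U\to B(w,r)$ has bounded degree by (F1).

Choose $w_0\in B(w,r/2)$ at distance at least $c$ from $\cP\cup\{f^j(\infty)\}$. The Green function of $B(w,r)$ at $(w,w_0)$ is the sum of the Green functions of $U$ at $(z,z_0)$, over the preimages $z_0\in U$ of $w_0$. So one of these preimages satisfies $d_U(z,z_0)\le C$.

Apply Lemma \ref{lem:length} in the component of $\mathcal X\setminus\cP$ containing $\Omega\setminus\cP$, with $S=\{f^j(\infty)\}$. This joins $w_0$ to $\alpha_\tau(x)$ by a path of bounded length. Lifting it from $z_0$ and using Lemma \ref{lem:good}, we find $z^*$ as before, now with $d_\cU(z,z^*)\le C$. Since $K$ is fixed, step (II) gives $v(z^*)\le Cn$.

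Put $\varrho:=[z,\partial U]/3$. The map $f^j\circ\pi$ omits a disk of fixed radius, so $\pi(c\bD)\subset U$. Fix two cycles of period greater than $1$. For small $r$, the disk $B(w,r)$ omits one of them, and hence so does $U$. Koebe's theorem therefore applies to $U$ in the chordal metric with uniform constants. It shows that \eqref{eq:radii} holds with $\epsilon$ independent of $z$ and $n$.

By \eqref{eq:mean}, every point of $\bP^1$ is the center of a disk on which $u_n^-$ has mean at most $Cn$. Besicovitch's covering theorem and Lemma \ref{lem:upper} give $\int|u_n|\omega\le Cn$. \qed

\section{Proofs of Theorems \ref{th:poly} and \ref{th:rat}}\label{sec:deduce}
We write $\|\cdot\|_1$ for the norm of $L^1(\omega)$.

\subsection{Integrable maps}
For an integrable map we have $\SAT(f)=E(f)$.

\begin{lemma}\label{lem:int}
Let $f$ be integrable. Either $P[f^n]\equiv0$ for all $n$, or there are integers $\nu'_a$ such that
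\[
\Bigl\|\log|P[f^n]|-\sum_{a\in E(f)}\nu'_a\log[f^n,a]\Bigr\|_1=O(n)\quad\text{as }n\to\infty .
\]
In the latter case, if $f$ is a polynomial, then $D_n=-\nu'_\infty d^n+O(1)$. Moreover, $\|\log[f^n,a]\|_1=O(n)$ for every $a\notin E(f)$.
\end{lemma}

\begin{proof}
There are a compact Riemann surface $\mathcal C$ and a finite map $\pi:\mathcal C\to\bP^1$ with $f\circ\pi=\pi\circ g$, of one of two kinds.
\begin{enumerate}
\item[(a)] $\mathcal C=\bP^1$, $g(\zeta)=\pm\zeta^M$ with $M=\pm d$, and $\pi$ is a M\"obius function of $\zeta$ or of $\zeta+1/\zeta$. Here $E(f)=\pi(\{0,\infty\})$.
\item[(b)] $\mathcal C$ is a torus and $g(\zeta)=M\zeta+b$ with $|M|^2=d$. Here $E(f)=\emptyset$.
\end{enumerate}
By the chain rule,
\[
P[f^n](\pi(\zeta))=F(\zeta,g^n(\zeta),M^n)
\]
for some $F(\zeta,t,N)\in(\bC(\mathcal C)\otimes\bC(\mathcal C))[N]$ that is independent of $n$. If $F=0$, the first alternative holds. Suppose that $F\ne0$. It suffices to estimate $L^1$ norms on $\mathcal C$.

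In case (a), write $F=F_0/(p(\zeta)q(t))$ with polynomials $F_0,p,q$. Let $k_-$ and $k_+$ be the extreme exponents of $t$ in $F_0$, and put
\[
U_n(\zeta):=\log|F_0(\zeta,g^n(\zeta),M^n)|-\max_\pm\bigl(k_\pm\log|g^n(\zeta)|\bigr).
\]
Clearly $U_n\le C(n+|\log|\zeta||)$. For large $n$, the extreme terms of the Laurent polynomial $F_0(\zeta,g^n(\zeta),M^n)$ have exponents $k_\pm M^n+O(1)$ and coefficients of modulus at least $c$. By Jensen's formula, the mean of $U_n$ on $|\zeta|=r$ is at least $-C(1+|\log r|)$. Hence $\|U_n\|_1=O(n)$.

The same argument applies to $q$. So, up to $O(n)$ in $L^1$, the function $\log|P[f^n]\circ\pi|$ is a fixed integer combination of $\log[g^n,0]$ and $\log[g^n,\infty]$. In the Chebyshev case, the symmetry $\zeta\mapsto1/\zeta$ makes the two coefficients equal. This proves the first assertion, and the highest exponent gives the formula for $D_n$. The last assertion follows by taking $F_0=t-t_0$ for $t_0\in\pi^{-1}(a)$.

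In case (b), $g$ preserves the Haar measure, which gives the last assertion. Write $F=\sum p_i(\zeta,N)q_i(t)$, where the $q_i$ are linearly independent over $\bC$ and all $p_i\ne0$. Take $N=M^n$ with $n$ large, and put
\[
U_n(\zeta):=\log\frac{|F(\zeta,g^n(\zeta),N)|}{\|(p_i(\zeta,N))_i\|\cdot\|(q_i(g^n(\zeta)))_i\|}\le0,
\]
with Euclidean norms. For fixed $R$, the negative part of $\Delta U_n$ has uniformly bounded mass on disks of radius $4R/|N|$.

The $p_i(\cdot,N)$ are non-zero elliptic functions of bounded degree. So each disk of radius $R/|N|$ contains a point $\zeta_0$ at distance at least $cR/|N|$ from all their zeros and poles. For $|s|\le1$, we then have $p_i(\zeta_0+s/N,N)=p_i(\zeta_0,N)(1+O(1/R))$. By linear independence and compactness,
\[
\max_{|s|\le1}\frac{|\sum c_iq_i(t+s)|}{\|(q_i(t+s))_i\|}\ge c
\]
for all $t\in\mathcal C$ and all unit vectors $(c_i)$. Thus, for a large fixed $R$, each disk of radius $2R/|N|$ contains a point where $U_n\ge-C$. The Riesz decomposition then bounds the mean of $|U_n|$ on each such disk, so $U_n$ is bounded in $L^1$. The logarithms of the two factors in the denominator have $L^1$ norms $O(n)$ and $O(1)$, respectively.
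\end{proof}

\subsection{Proofs of Theorems \ref{th:poly} and \ref{th:rat}}
Suppose first that $f$ is not integrable. Let $R_n$ be the bound in Theorem \ref{th:pot}, that is, $e^{C\sqrt n\log n}$ in general and $Cn$ in the subhyperbolic case. We need
\begin{equation}\label{eq:prox}
\|\log[f^n,a]\|_1=O(\kappa_a^n)\ \text{ if }a\in\SAT(f),\qquad
\|\log[f^n,\infty]\|_1=O(R_n)\ \text{ if }\infty\notin\SAT(f).
\end{equation}
Such estimates are known \cite{DO,Oku26}, and they also follow quickly from Section \ref{sec:pot}. The second is Theorem \ref{th:pot} for the map $1/f(1/z)$ and $P=y_0$. For the first, let $O_a$ be the cycle of $a$. Let $j$ be the smaller of $n$ and the first entry time of $z$ into $\cN$. Then
\[
\log\frac1{[f^n(z),a]}\le C\kappa_a^{n-j}\Bigl(1+\log\frac1{[f^j(z),O_a]}\Bigr).
\]
By Lemma \ref{lem:area}, the last factor has integral $O((j+1)^2)$ over $H_j$. Summing over $j$ gives the claim.

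\begin{proof}[Proof of Theorem \ref{th:poly}]
Let $f$ be a non-integrable polynomial, so that $E(f)=\{\infty\}$. Put $h_n:=\log|P[f^n]|+D\log[f^n,\infty]$. Theorem \ref{th:pot} and \eqref{eq:prox} give $\|h_n\|_1=O(\kappa^n+R_n)$. By \eqref{eq:mu},
\[
(P[f^n])^*\delta_0+(Dd^n-D_n)\delta_\infty-Dd^n\mu_f=\Delta(h_n+D\gamma_f\circ f^n).
\]
Test this against a non-negative smooth function that equals $1$ at $\infty$ and vanishes on $J(f)$. Together with the trivial bound $D_n\le Dd^n+C$, this gives $D_n=Dd^n+O(\kappa^n+R_n)$. Testing against $\phi$ now gives (i).

Let $f$ be integrable. The conditions in (ii) are necessary, because $\mu_f$ has no atoms and a constant solution $b\in E(f)\cap\bC$ is a zero of $P[f^n]$ of order at least $d^n-m$. Conversely, assume that they hold. Then the second alternative of Lemma \ref{lem:int} holds, with $\nu'_\infty<0$. If $b\in E(f)\cap\bC$, then $P[f^n]\to P[b]\not\equiv0$ near $b$, which forces $\nu'_b=0$. We conclude as above, with $-\nu'_\infty$ in place of $D$.
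\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rat}]
The dichotomy follows from Theorem \ref{th:pot} and Lemma \ref{lem:int}. If $a\in E(f)$ is a constant solution, then $\cZ_n(\{a\})\ge d^n-C$ for even $n$, so equidistribution fails.

Suppose that no point of $E(f)$ is a constant solution. Put $h_n:=\log|P[f^n]|+W\log[f^n,\infty]$. By \eqref{eq:mu},
\[
\cZ_n-Wd^n\mu_f=\Delta(h_n+W\gamma_f\circ f^n),
\]
so it suffices to bound $\|h_n\|_1$. If $f$ is not integrable, then
\[
h_n=u_n+\sum_{a\in\SAT(f)\cap\bC}\nu_a\log[f^n,a]+(W-D)\log[f^n,\infty].
\]
The coefficients on the right are non-zero only at constant solutions. So $\|h_n\|_1=O(\kappa^n+R_n)$ by Theorem \ref{th:pot} and \eqref{eq:prox}.

If $f$ is integrable, Lemma \ref{lem:int} shows that, up to $O(n)$ in $L^1$, the function $h_n$ is a fixed linear combination of the $\log[f^n,a]$ with $a\in E(f)$. Since $a$ is not a constant solution, $h_{2n}$ stays bounded on some small disk near $a$. Hence all the coefficients vanish, and $\|h_n\|_1=O(n)$.
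\end{proof}

\end{document}
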